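\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{mainremark}{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\rmM}{\mathrm M}
\newcommand{\hgt}{\operatorname{ht}}

\title{Theta Cycles of Modular Forms Modulo Prime Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ahlgren, Raum and Richter found asymptotically half of the theta cycle modulo~$p^2$ of a level one modular form of weight~$k<p$. For~$p\ge7$ we determine the entire cycle modulo every power~$p^m$, in every level prime to~$p$, for all forms of weight and filtration~$3\le k<p$. The same formula holds for all weights outside a set of density~$O(1/p)$, provided that the form or its first derivative is a low point modulo~$p$. We show that some restriction on the weight is necessary. For any form whose weight is prime to~$p$ and equal to its filtration, we determine all but~$O(p)$ of the~$p^{m-1}(p-1)$ entries of the cycle, and all but~$O(1)$ if~$m\ge5$.

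\smallskip\noindent
\textbf{Keywords:} theta operator, theta cycle, supersingular points. \textbf{MSC:} 11F33, 11F11.
\end{abstract}

Fix a prime~$p\ge7$ and a level~$L$ prime to~$p$, and let~$\rmM_k$ be the module of weight~$k$ modular forms on~$\Gamma_1(L)$ with coefficients in~$\ZZ_{(p)}$. The \emph{weight filtration}~$\omega_{p^m}(F)$ of a $q$-series~$F$ is the least~$w$ such that~$F$ is congruent modulo~$p^m$ to an element of~$\rmM_w$. Let~$\theta=q\,d/dq$ and~$\varphi=p^{m-1}(p-1)$. For~$f\in\rmM_k$ the sequence~$\omega_{p^m}(\theta^if)$, $i\ge m$, has period~$\varphi$. It is the \emph{theta cycle} of~$f$ modulo~$p^m$, and its strict local minima are its \emph{low points}.

The cycles modulo~$p$ were classified by Tate and Jochnowitz~\cite{Jo}, and they enter Edixhoven's work~\cite{Ed} on Serre's conjecture. For~$m\ge2$, Chen and Kiming~\cite{CK} proved that~$\omega_{p^m}(\theta f)=k+2+2\varphi$ if~$\omega_p(f)=k$ and~$p\nmid k$. Kim and Lee~\cite{KL} bounded certain further entries, and computed them for~$m=2$. The strongest earlier result that we know of is due to Ahlgren, Raum and Richter~\cite[Theorems~A and~C]{ARR}. For~$m=2$, $L=1$ and~$k<p$, they compute asymptotically half of the entries and bound almost all of the others.

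We treat all~$m$, all levels and large weights together. Given~$k$, $m$ and~$i$, put
\[
 v=v_p\big(i(i+k-1)\big),\qquad
 \langle H\rangle=\min\{w\ge H:\ w\equiv k+2i\pmod\varphi\}.
\]
Our first result expresses almost all of the cycle modulo~$p^m$ through the cycle modulo~$p$. All implied constants in this paper are absolute.

\begin{maintheorem}\label{thm:A}
Let~$f\in\rmM_k$ satisfy~$\omega_p(f)=k$ and~$p\nmid k$. Let~$m\ge2$, $i\ge2$ and~$n=\max(m-1-v,1)$. Then
\begin{equation}\label{eq:generic}
 \omega_{p^m}(\theta^if)=\big\langle\,\omega_p(\theta^{i-1}f)+p^n(p+1)\,\big\rangle
\end{equation}
whenever~$p^{n-1}>m$. The number of indices in a period for which~\eqref{eq:generic} fails is~$O(p)$, and it is~$O(1)$ if~$m\ge5$.
\end{maintheorem}

\begin{maincorollary}\label{cor:B}
If in addition~$m\ge4$ and~$k\not\equiv1,2\pmod p$, then every~$i\ge m$ with~$p\mid i(i+k-1)$ is a low point, and a period contains~$2p^{m-2}(p-1)+O(p^2)$ low points.
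\end{maincorollary}

Our main result gives every entry. Let~$k_0$ and~$k_1$ be the two lowest digits of~$k=k_0+k_1p+\cdots$ in base~$p$. We call~$k$ \emph{admissible} if~$k=p-1$, or if both of the following hold:
\begin{gather}
 3\le k_0\le p-2,\qquad k_1\le p-2,\qquad k_0+k_1\notin\{p-1,p,p+1\};\label{eq:digits}\\
 p^u\nmid j+k-1\quad\text{whenever $u\ge3$ and $1\le j\le up^2$.}\label{eq:far}
\end{gather}
Condition~\eqref{eq:far} is automatic for~$k\le p^3-3p^2$, and it is used only for~$m\ge5$. All weights~$3\le k<p$ are admissible, and the inadmissible weights have density~$O(1/p)$.

Among the forms~$f\in\rmM_k$ with~$\omega_p(f)=k$ we single out three types, each with a set~$\cA$:
\begin{center}
\begin{tabular}{lll}
I & $\omega_p(\theta^{p-1}f)>k$, & $\cA=\{0,\,p+1-k_0\}$;\\
II & $\theta^{p-1}f\equiv f\pmod p$ and $\omega_p(\theta^{p-2}f)>k$, & $\cA=\{0,\,p+2-k_0\}$;\\
III & $k=p-1$ and $f-cE_{p-1}$ has type II for a unit $c$, & $\cA=\{0,\,3,\,p+2\}$.
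\end{tabular}
\end{center}
For~$k_0\ge3$, types~I and~II say that~$\theta f$, respectively~$f$, is a low point of the cycle modulo~$p$. If~$3\le k<p$, then every~$f$ with~$\omega_p(f)=k$ has one of the three types (Lemma~\ref{la:types}).

A \emph{term} for the index~$i$ is a pair of integers~$(a,N)$ with~$a\ge0$ and~$N\equiv i\pmod{p-1}$. Its \emph{height} is~$k+N(p+1)-a(p-1)$. Write~$k+a=ph+\beta$ with~$1\le\beta\le p$, and set
\begin{equation}\label{eq:term}
\begin{gathered}
 \lambda=\frac{i-N}{p-1},\qquad r=\Big\lfloor\frac{N+\beta-1}p\Big\rfloor,\\
 V(a,N)=\sum_{x=\lambda+1}^{\lambda+r}\Big(1+v_p\big(i(i+k-1)-x(x+h)\big)\Big).
\end{gathered}
\end{equation}
The sum is~$0$ if~$r\le0$.

\begin{maintheorem}\label{thm:C}
Let~$k$ be admissible, let~$f=\sum a_f(n)q^n\in\rmM_k$ have type I, II or III, and let~$m\ge2$ and~$i\ge2$. Put
\[
 H=\begin{cases}
 \omega_p(\theta^{i-1}f)+p^{m-1-v}(p+1),&\text{if }m\ge v+3;\\[2pt]
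 \max\{k+N(p+1)-a(p-1):\ a\in\cA,\ V(a,N)<m\},&\text{if }m\le v+2.
 \end{cases}
\]
If~$\varphi\nmid i$, then~$\omega_{p^m}(\theta^if)=\langle H\rangle$. If~$\varphi\mid i$, then~$\omega_{p^m}(\theta^if)=k$ when~$\sum a_f(pn)q^{pn}$ is congruent modulo~$p^m$ to an element of~$\rmM_k$, and~$\omega_{p^m}(\theta^if)=\langle\max(H,k+1)\rangle$ otherwise.
\end{maintheorem}

So apart from one entry, the cycle modulo any power of~$p$ depends only on the weight and the type. One would like this for every weight, but it is false.

\begin{maintheorem}\label{thm:D}
Let~$p\ge13$, and let~$k\ge2p^2$ be even with~$k_0+k_1=p$ and~$k_0\ge(p+3)/2$. There are forms~$f_1,f_2\in\rmM_k$ of type I, with the same theta cycle modulo~$p$, such that
\[
 \omega_{p^2}(\theta^if_1)\ne\omega_{p^2}(\theta^if_2)\qquad\text{for }i=p(k_0-1).
\]
\end{maintheorem}

\begin{mainremark}
(1) Theorem~\ref{thm:C} applies to every form in the main theorems of~\cite{ARR}, since no form satisfies their hypotheses for~$p=5$. For~$k<p$ and~$a=0$ we have~$h=0$, and the quadratic in~\eqref{eq:term} is the one which defines the exceptional indices of~\cite{ARR}.

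(2) Take~$f=\Delta$, $p=13$ and~$m=2$, so that~$\cA=\{0,2\}$. For~$i=133,134,135$ the maximum defining~$H$ is attained at~$(2,25)$, $(0,14)$, $(0,3)$, and equals~$338$, $208$, $54$. The filtrations are therefore~$434$, $280$, $126$, which are the successive falls observed numerically in~\cite{ARR}.

(3) For forms outside the scope of Theorem~\ref{thm:C}, we leave open the entries excluded in Theorem~\ref{thm:A}. We do not treat~$p\mid k$.
\end{mainremark}

As in~\cite{ARR}, we regard~$\theta^if$ as a polynomial in~$E_2$ and look for a dominant contribution. The height defined below is a local version of their factor filtration. The dominant part of~$E_2$ modulo~$p^m$ was identified in~\cite{CK}; see also~\cite{AHRR} for~$m=2$. The new step is to expand at a supersingular point in the coordinate of Gross and Hopkins~\cite{GH}. There~$\theta$ respects a grading modulo~$p+1$, and its iterates are approximated by those of the operator~$s^2(1-s^{p+1})^{-1}d/ds$, which we compute in closed form.

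Section~\ref{sec:prelim} sets up this expansion. Theorem~\ref{thm:A} and Corollary~\ref{cor:B} are proved in Section~\ref{sec:most}, and Theorems~\ref{thm:C} and~\ref{thm:D} in Section~\ref{sec:rest}.

\section{Preliminaries}\label{sec:prelim}

We write~$(x)_n=x(x+1)\cdots(x+n-1)$. Let~$\cO$ be the ring of Witt vectors of~$\overline{\mathbb F}_p$, and let~$\cE$ be the $p$-adic completion of~$\cO((t))$. We view $p$-adic modular forms of weight~$w$ as sections of~$\underline\omega^w$ on the ordinary locus of the modular curve~\cite{Ka1}. For~$L\le4$ we use the moduli stack, whose automorphism groups have order prime to~$p$. Holomorphic forms modulo~$p^m$ of weight~$w\ne1$ lift to~$\rmM_w$.

\subsection{The theta operator at a supersingular point}

Put~$T=t^{p+1}$, and define polynomials by
\[
 B_0=1,\qquad B_1=t,\qquad B_{n+1}=t^{p^n}B_n+pB_{n-1}.
\]
By the Serre--Tate theorem, the completed local ring at a supersingular point is the universal deformation ring of a formal group of height two. We may identify it with~$\cO[[t]]$ in such a way that the formal group has logarithm~$\ell(Z)=\sum_nB_nZ^{p^n}/p^n$; see~\cite{GH}. Then~$d\ell$ generates~$\underline\omega$, and~$E_{p-1}\equiv t\,(d\ell)^{p-1}\pmod p$.

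The Gross--Hopkins periods are the $t$-adic limits
\begin{equation}\label{eq:phi}
 \phi_0=\lim\frac{B_{2n}}{p^n}=1+\sum_{n\text{ odd}}\frac{t^{p^n}B_n}{p^{(n+1)/2}},\qquad
 \phi_1=\lim\frac{B_{2n+1}}{p^n}=\sum_{n\text{ even}}\frac{t^{p^n}B_n}{p^{n/2}}.
\end{equation}
Both~$\phi_0$ and~$\phi_1/t$ lie in~$\mathbb Q[[T]]$. Induction gives
\begin{equation}\label{eq:wronskian}
 B_nB_{n+1}'-B_{n+1}B_n'=(-p)^nW_n,\qquad W_n=\sum_{l=0}^n(-1)^lt^{p^l-1}B_l^2\in\ZZ[T].
\end{equation}
Hence~$W:=\phi_0\phi_1'-\phi_1\phi_0'=\lim W_n$ lies in~$\ZZ[[T]]$, and~$W\equiv W_1=1-T\pmod{(p,T^{p+1})}$. The proof of the next lemma uses Katz's principle~\cite{Ka4} that expansion coefficients are approximate solutions of the Picard--Fuchs equation.

\begin{lemma}\label{la:local}
Let~$D=W^{-1}d/dt$. The limit~$P=\lim DB_n/B_n$ exists in~$\cE$, and there is a generator~$\eta\in\cO^\times d\ell$ such that
\[
 \theta(g\eta^w)=(Dg+wPg)\,\eta^{w+2}.
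\]
Moreover~$R:=DP+P^2$ lies in~$t^{-2}\ZZ_p[[T]]$, and~$D^2\phi_1=R\phi_1$.
\end{lemma}

\begin{proof}
For the moment let~$\eta=d\ell$, and let~$D$ be the derivation of~$\cO[[t]]$ dual to the Kodaira--Spencer image of~$\eta^2$. Over the completed maximal unramified extension of~$\cE$ the formal group is multiplicative. So~$\ell(Z)=y\log Q(Z)$, where~$y$ is a unit and~$Q$ is an integral series with~$Q(0)=1$. By~\cite[Chapter~V]{Ka2}, $\theta$ acts on the function~$gy^w$ as the derivation~$y^2D$. This is the stated formula with~$P=Dy/y$.

The identity~$\theta\Delta=E_2\Delta$ shows that~$\gamma=P-E_2/(12\eta^2)$ lies in~$\cO[[t]]$. The identity~$12\,\theta E_2=E_2^2-E_4$ then gives~$R=D\gamma+\gamma^2-E_4/(144\eta^4)\in\cO[[t]]$.

Since~$D\ell-P\ell=y\,DQ/Q$ is integral, we have~$DB_n\equiv PB_n\pmod{p^n}$. Therefore~$P=\lim DB_n/B_n$. Applying~$D$ again gives~$(D^2-R)B_n\in p^n\cO[[t]]$, and so~$D^2\phi=R\phi$ for~$\phi=\phi_0,\phi_1$. Thus~$\phi_0D\phi_1-\phi_1D\phi_0$ is a constant~$c\in\cO^\times$, which means that~$D=cW^{-1}d/dt$. Replacing~$\eta$ by~$c^{1/2}\eta$ makes~$c=1$. Finally, $R=D^2\phi_1/\phi_1$ lies in~$t^{-2}\mathbb Q[[T]]$ and is integral.
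\end{proof}

\subsection{Heights}

The \emph{height} of a monomial~$t^e\eta^w$ is~$w-e(p-1)$. For a $p$-adic modular form~$F$, let~$\hgt_m(F)$ be the greatest height of a monomial whose coefficient in~$F$ is nonzero modulo~$p^m$ at some supersingular point.

\begin{lemma}\label{la:height}
Let~$f\in\rmM_k$ and~$i\ge1$, and assume that~$F=\theta^if\not\equiv0\pmod p$. Then~$\omega_{p^m}(F)=\langle\hgt_m(F)\rangle$. In particular, $\omega_p(F)=\hgt_1(F)$.
\end{lemma}

\begin{proof}
A form congruent to~$F$ modulo~$p^m$ has weight~$w=k+2i+c\varphi$ with~$c\in\ZZ$, by~\cite[Corollary~4.4.2]{Ka1}. By the $q$-expansion principle, it equals~$FE_{p-1}^{cp^{m-1}}$ modulo~$p^m$ on the ordinary locus. Now~$E_{p-1}^{p^{m-1}}$ is congruent modulo~$p^m$ to a unit constant times~$(t\eta^{p-1})^{p^{m-1}}$, which has height~$0$. So~$FE_{p-1}^{cp^{m-1}}$ is holomorphic modulo~$p^m$ exactly when~$w\ge\hgt_m(F)$.

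In that case it lifts to~$\rmM_w$, because~$\hgt_1(F)\ge2$. Indeed, $F$ is not constant modulo~$p$. Also~$P\equiv1/(tW)\pmod p$, so~$\theta$ raises~$\hgt_1$ by~$p+1$ whenever~$p\nmid\hgt_1$. Hence~$\hgt_1(F)=1$ would contradict~$\theta^{p-1}F\equiv F$.
\end{proof}

Given~$f\in\rmM_k$, at each supersingular point we write
\[
 f=g\eta^k,\qquad g=W^{-1}\sum_{a\ge0}c_at^a,\qquad c_a\in\cO.
\]
We call~$a$ \emph{active} if~$c_a$ is a unit at some supersingular point. If~$\omega_p(f)=k$ and~$p\nmid k$, then~$0$ is active, since otherwise~$f/E_{p-1}$ would be holomorphic modulo~$p$.

\subsection{Expansion of $\theta^if$ in $P$}

Define polynomials in~$X$, on whose coefficients~$D$ acts, by
\[
 G_0=g,\qquad G_{i+1}=DG_i+(R-X^2)\,\partial_XG_i+(k+2i)XG_i.
\]
Put~$P_0=D\phi_1/\phi_1$. By Lemma~\ref{la:local},
\begin{equation}\label{eq:G}
 \theta^if=G_i(P)\,\eta^{k+2i},\qquad G_i(P_0)=\phi_1^{-k-2i}\,(\phi_1^2D)^i(g\phi_1^k).
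\end{equation}
Induction gives~$\partial_XG_i=i(i+k-1)G_{i-1}$, the familiar rule for quasi-modular forms~\cite{Za}. Hence
\begin{equation}\label{eq:taylor}
 G_i(X+Y)=\sum_{u=0}^i\frac{\gamma_u}{u!}\,Y^uG_{i-u}(X),\qquad
 \gamma_u=\prod_{l=0}^{u-1}(i-l)(i+k-1-l).
\end{equation}

We will expand around~$P_1=Dt/t$, so we set~$\delta=P-P_1$. Let~$[n]=(p^n-1)/(p-1)$ and~$b_n=B_n/t^{[n]}$. Then~$b_0=b_1=1$ and~$b_{n+1}=b_n+pT^{-p^{n-1}}b_{n-1}$. From~\eqref{eq:wronskian} we obtain
\begin{equation}\label{eq:delta}
 \delta=\sum_{n\ge1}\frac{(-p)^n\,W_n}{t\,T^{[n]}\,W\,b_nb_{n+1}},\qquad
 \delta\equiv-\frac p{tT}\big(1+O(T^{p+1})\big)\pmod{p^2}.
\end{equation}

\begin{lemma}\label{la:delta}
Let~$n\ge1$. A monomial of~$\delta\eta^2$ whose coefficient has valuation at most~$n$ has height at most~$p^n(p+1)$. The coefficient in height~$p^n(p+1)$ has valuation exactly~$n$.
\end{lemma}

\begin{proof}
The monomial~$t^{-1}T^{-[n]}\eta^2$ has height~$p^n(p+1)$. In the expansion of~$1/(b_nb_{n+1})$, each factor~$p$ is accompanied by a rise in height of at most~$p^{n-1}(p^2-1)<p^n(p+1)$. Both claims now follow from~\eqref{eq:delta}.
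\end{proof}

\section{Filtrations at almost all indices}\label{sec:most}

\subsection{The coefficients of $G_i(P_1)$}

In this subsection~$k\ge1$ and~$g=t^a/W$. By induction, the coefficient of~$X^l$ in~$G_i$ lies in~$t^{a-i+l}\ZZ_p[[T]]$. With~$\vartheta=s^2(1-s^{p+1})^{-1}d/ds$, we can therefore define $p$-adic integers by
\begin{align*}
 G_i(P)&=t^{a-i}\sum_\lambda C(a,i,\lambda)\,T^\lambda,\qquad
 G_i(P_1)=t^{a-i}\sum_\lambda\widetilde S(a,i,\lambda)\,T^\lambda,\\
 \vartheta^i\frac{s^{k+a}}{1-s^{p+1}}&=s^{k+a+i}\sum_\lambda S(a,i,\lambda)\,s^{(p+1)\lambda}.
\end{align*}
Both~$S$ and~$\widetilde S$ vanish for~$\lambda<0$. To~$(a,i,\lambda)$ we attach the term~$(a,N)$ with~$N=i-(p-1)\lambda$, and we use the notation~\eqref{eq:term}. The height of this term is the height of the monomial~$t^{a-i}T^\lambda\eta^{k+2i}$.

\begin{lemma}\label{la:S}
We have~$v_p(S(a,i,\lambda))\ge r\ge\lfloor N/p\rfloor$. If~$\lambda\ge0$ and~$0\le r\le p-2$, then
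\[
 S(a,i,\lambda)=U\,p^r\,\frac{(\lambda+1)_r(\lambda+h+1)_r}{r!},
\]
where~$U$ is a unit whose residue modulo~$p$ depends only on~$k+a$ and~$i+\lambda$.
\end{lemma}

\begin{proof}
Let~$b=k+a$ and~$\lambda\ge0$. We have~$S(a,0,\lambda)=1$ and
\[
 S(a,i+1,\lambda)=S(a,i+1,\lambda-1)+(b+i+(p+1)\lambda)\,S(a,i,\lambda).
\]
By the Leibniz rule for divided differences, $S(a,i,\lambda)$ is therefore the divided difference of the polynomial~$(x)_{i+\lambda}$ at~$b,b+p,\dots,b+\lambda p$.

The multiples of~$p$ in~$[b,b+i+\lambda)$ are~$p(h+1),\dots,p(h+\lambda+r)$. So~$(b+pz)_{i+\lambda}$ is the product of~$p^{\lambda+r}(z+h+1)_{\lambda+r}$ and an integral polynomial in~$pz$ with unit constant term. Expanding this polynomial in the basis~$p^u(z+h+\lambda+r+1)_u$ gives
\[
 (b+pz)_{i+\lambda}=\sum_{u\ge0}U_u\,p^{\lambda+r+u}(z+h+1)_{\lambda+r+u}.
\]
Here~$U_u\in\ZZ$, and~$U_0$ is congruent modulo~$p$ to that constant term. Taking differences, we find
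\[
 S(a,i,\lambda)=\sum_{u\ge\max(0,-r)}U_u\,p^{r+u}\,\frac{(\lambda+1)_{r+u}(\lambda+h+1)_{r+u}}{(r+u)!}.
\]
This gives the bound. It also gives the formula, since~$v_p((r+u)!)<u$ for~$u\ge1$ and~$0\le r\le p-2$.
\end{proof}

\begin{lemma}\label{la:model}
We have~$v_p\big(\widetilde S(a,i,\lambda)-S(a,i,\lambda)\big)\ge\lfloor N/p\rfloor+p-3$. In particular, $v_p(\widetilde S(a,i,\lambda))\ge\lfloor N/p\rfloor$.
\end{lemma}

\begin{proof}
Let~$\cI$ be the set of series~$\sum_{e\ge p-1}\epsilon_eT^e\in\mathbb Q_p[[T]]$ with~$v_p(\epsilon_e)\ge-2(e-1)/p$. It is a $T$-adically closed $\ZZ_p[[T]]$-module, stable under products and under~$T\,d/dT$. In particular~$1+\cI$ is a group. By~\eqref{eq:phi} we have~$\phi_1/t=1+T^{p-1}+T^p/p+\cdots$, and the three series
\[
 \phi_1/t-1,\qquad (T/p)(\phi_1/t-1),\qquad \phi_0-1-T/p
\]
lie in~$\cI$. (A summand of~\eqref{eq:phi} with~$n\ge3$ contributes only in degrees at least~$(p^n-1)/(p+1)$, with valuation at least~$-1-n/2$.) Hence~$t\phi_0/\phi_1=1+T/p+E$ with~$E\in\cI$. The map
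\[
 \varepsilon\longmapsto-E+\frac{\varepsilon^2}{1+\varepsilon}+\frac Tp\big((1+\varepsilon)^p-1\big)
\]
preserves~$\cI$, because the coefficient of~$T^e$ in~$\varepsilon^p$ has valuation at least~$-2(e-p)/p$. It is a $T$-adic contraction. For its fixed point~$\varepsilon$, the series~$s=t(1+\varepsilon)$ satisfies
\[
 \phi_0/\phi_1=1/s+s^p/p.
\]
Differentiating this relation gives~$\phi_1^2D=\vartheta$ and~$W\in(1-s^{p+1})(1+\cI)$.

The substitution~$T\mapsto s^{p+1}$ is a bijection of~$\cI$, so~$\cI$ has the same description in the variable~$s^{p+1}$. We may thus compute~$G_i(P_0)$ from~\eqref{eq:G} by applying~$\vartheta^i$ termwise to
\[
 g\phi_1^k\in\frac{s^{k+a}}{1-s^{p+1}}\,(1+\cI)
\]
and then returning to the variable~$t$. Next we pass to~$G_i(P_1)$ by~\eqref{eq:taylor}, using~$P_1-P_0\in t^{-1}\cI$. The outcome is that~$\widetilde S(a,i,\lambda)-S(a,i,\lambda)$ is a sum of products
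\[
 \epsilon\,S(a',i-u,\lambda-e)\quad\text{with}\quad u\ge0,\quad e\ge\max(1,u)(p-1),\quad v_p(\epsilon)\ge-2(e-1)/p.
\]
By Lemma~\ref{la:S}, such a product has valuation at least~$\lfloor N'/p\rfloor-\lfloor2(e-1)/p\rfloor$, where~$N'=N-u+e(p-1)$. If~$e=p-1$, then~$N'\ge N+p(p-2)$ and the second floor is~$1$. If~$e\ge p$, then~$u\le e-p+2$, and so~$N'-2(e-1)\ge N+p(p-3)$. The bound follows in both cases.
\end{proof}

\begin{proposition}\label{prop:small}
Let~$1\le m\le\min(v+2,4)$ and~$i\ge m$. If~$r\ge0$, then
\[
 \min\big(v_p(C(a,i,\lambda)),m\big)=\min\big(V(a,N),m\big).
\]
\end{proposition}

\begin{proof}
We apply~\eqref{eq:taylor} with~$X=P_1$ and~$Y=\delta$. The summands with~$u\ge2$ are divisible by~$p^{v+2}$. Since~$N>-p$, the part~$O(T^{p+1})$ of~\eqref{eq:delta} meets only coefficients~$\widetilde S$ which are divisible by~$p$, by Lemma~\ref{la:model}. Therefore
\begin{equation}\label{eq:C}
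 C(a,i,\lambda)\equiv\widetilde S(a,i,\lambda)-p\,i(i+k-1)\,\widetilde S(a,i-1,\lambda+1)\pmod{p^m}.
\end{equation}
The last coefficient has parameters~$N-p$ and~$r-1$.

If~$r=0$, then~$N<p$, so~$\lambda\ge0$, and~$C$ is a unit by Lemmas~\ref{la:S} and~\ref{la:model}. If~$r\ge1$, then~$N\ge1$, and as~$p-3\ge m$ we may replace~$\widetilde S$ by~$S$ in~\eqref{eq:C}. For~$r\ge m$ both sides of the claim equal~$m$.

Let~$1\le r<m$. Then~$i\ge r+1$ and~$N<(r+1)p$, which gives~$\lambda\ge-r$. So the formula of Lemma~\ref{la:S} applies to both coefficients in~\eqref{eq:C}: when the third argument is negative, both of its sides vanish. For~$r=1$ we get
\[
 C\equiv pU\big((\lambda+1)(\lambda+h+1)-i(i+k-1)\big)\pmod{p^m}.
\]
For~$r\ge2$ we have~$p^r\,i(i+k-1)\equiv0\pmod{p^m}$. Both sides of the claim are then the minimum of~$m$ and~$r+v_p\big((\lambda+1)_r(\lambda+h+1)_r\big)$.
\end{proof}

\subsection{The dominant contribution}

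Now let~$f$ be as in Theorem~\ref{thm:A}. The coefficient of~$\theta^if$ in a given height is the sum of~$c_a\,C(a,i,\lambda)$ over the terms of that height. Two terms of equal height have the same~$a$ modulo~$p+1$. We first recover the cycle modulo~$p$ in this language. Let~$a_1$ be the least active integer in~$[p+1-k_0,p-1]$, if there is one.

\begin{lemma}\label{la:modp}
Let~$i\ge1$. Among the terms with~$a$ active and~$r\le0$ there is a unique highest one. It has~$r=0$ and~$a\in\{0,a_1\}$, and its height is~$\omega_p(\theta^if)$. Moreover,
\[
 k-p(p+1)<\omega_p(\theta^if)<k+p^2.
\]
\end{lemma}

\begin{proof}
Each of the following moves raises the height and keeps~$r\le0$. If~$r<0$, replace~$N$ by~$N+p-1$. If~$0<a\le p-k_0$ or~$a\in\{p,p+1\}$, replace~$a$ by~$0$. If~$a_1<a<p$, replace~$a$ by~$a_1$. If~$a>p+1$, pass to~$(0,N-p+1)$. So a highest term has~$r=0$ and~$a\in\{0,a_1\}$, and it is unique because~$0<a_1<p+1$. Now apply Proposition~\ref{prop:small} and Lemma~\ref{la:height} with~$m=1$. For the bounds, note that~$r\le0$ implies~$N<p$, and that there is a term~$(0,N)$ with~$2-k_0\le N\le p-k_0$.
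\end{proof}

\begin{proposition}\label{prop:large}
Let~$i\ge2$ and~$n=m-1-v$. At each supersingular point write~$\theta^if=F_0+F_1$ with~$F_0=G_i(P_1)\eta^{k+2i}$. Then~$\hgt_m(F_0)<k+mp(p+1)$. The same bound holds for~$F_1$ if~$n\le1$. If~$n\ge2$, then
\[
 \hgt_m(F_1)=\omega_p(\theta^{i-1}f)+p^n(p+1).
\]
\end{proposition}

\begin{proof}
We omit powers of~$\eta$, and by the valuation of a monomial we mean that of its coefficient. By Lemma~\ref{la:model}, a monomial of valuation~$l$ in any~$G_{i-u}(P_1)$ has height less than~$k+(l+1)p(p+1)$. This bounds~$F_0$. By~\eqref{eq:taylor}, $\hgt_m(F_1)$ is the height modulo~$p^{n+1}$ of
\begin{equation}\label{eq:sum}
 \delta\,G_{i-1}(P_1)+\sum_{u\ge2}\frac{\gamma_u}{\gamma_1}\,\frac{\delta^u}{u!}\,G_{i-u}(P_1).
\end{equation}
This vanishes modulo~$p$, and only the first summand survives modulo~$p^2$. So Lemma~\ref{la:delta} settles the case~$n\le1$.

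Let~$n\ge2$. For~$u\ge2$ put~$d=u-v_p(u!)$, so that~$d\ge2$ and~$u\le2d-2$. A monomial of valuation~$l$ in~$\delta^u/u!$ has~$l\ge d$. By Lemma~\ref{la:delta} and convexity, its height is at most
\[
 \big(p^{l+1-d}+(u-1)p\big)(p+1)\le(p^{l-1}+p)(p+1).
\]
Hence the sum over~$u\ge2$ has height less than~$k+(p^{n-1}+2p)(p+1)$ modulo~$p^{n+1}$. The same holds for the contribution to the first summand from the monomials of~$\delta$ of valuation less than~$n$.

What remains of~\eqref{eq:sum} is congruent to~$p^n\delta'\,\theta^{i-1}f$, where~$\hgt_1(\delta')=p^n(p+1)$. It has the stated height. By Lemma~\ref{la:modp}, this exceeds~$k+(p^n-p)(p+1)$, and hence all of the other contributions.
\end{proof}

A \emph{candidate} for~$i$ is an integer~$j\equiv i\pmod{\varphi/2}$. Lemma~\ref{la:height} says that~$\omega_{p^m}(\theta^if)=k+2j$ for the least candidate~$j$ with~$k+2j\ge\hgt_m(\theta^if)$. With~$u=\min(v,m-1)$, every candidate satisfies~$p^u\mid j(j+k-1)$. For~$n$ as in Theorem~\ref{thm:A} we have
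\begin{equation}\label{eq:u}
 u\ge\max(3,\,4m/7)\qquad\text{if $m\ge5$ and $p^{n-1}\le m$.}
\end{equation}
Indeed, $u\ge m-2$ if~$n=1$. If~$n\ge2$, then~$u=m-1-n$ and~$3m\ge3\cdot7^{n-1}\ge7(n+1)$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If~$p^{n-1}>m$, then~$\hgt_m(F_1)>\hgt_m(F_0)$ by Proposition~\ref{prop:large} and Lemma~\ref{la:modp}. This proves~\eqref{eq:generic}.

Let~$m\ge3$ and~$p^{n-1}\le m$, so that~$u\ge1$. Both~$\hgt_m(\theta^if)$ and~$\omega_p(\theta^{i-1}f)+p^n(p+1)$ are~$k+O(mp^2)$. So~\eqref{eq:generic} can fail only if~$i$ has a candidate~$j=O(mp^2)$. Such a~$j$ is congruent to~$0$ or~$1-k$ modulo~$p^{\lceil u/2\rceil}$, and it is a candidate for two indices in a period. This leaves~$O(p)$ indices for~$m=3,4$, and by~\eqref{eq:u} it leaves~$O(1)$ for~$m\ge5$.

Finally let~$m=2$. By Proposition~\ref{prop:small}, a term can contribute only if~$r\le0$, or if~$r=1$ and~$a$ is active. If~$(a,N)$ has~$r\le0$, then~$(0,N)$ has~$r\le1$. So a highest term of these two kinds has~$a$ active. The map~$(a,N)\mapsto(a,N-p)$ is a bijection onto the terms for~$i-1$, and it lowers~$r$ by one. By Lemma~\ref{la:modp} the highest term is therefore unique, has~$r=1$ and~$a\in\{0,a_1\}$, and has height~$\omega_p(\theta^{i-1}f)+p(p+1)$. It depends only on~$i$ modulo~$p-1$. Thus~\eqref{eq:generic} holds unless
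\[
 i(i+k-1)\equiv(N+1-i)(N+1+h-i)\pmod p.
\]
This congruence is linear in~$i$, and it is nontrivial unless~$p\mid(N+1)(N+1+h)$. For given~$a$, the condition~$r=1$ confines~$N$ to~$p$ consecutive integers. So the congruence is trivial for at most four classes modulo~$p-1$, and at most~$5p$ indices are left.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
By Proposition~\ref{prop:large} and Lemma~\ref{la:modp}, $\hgt_m(\theta^if)$ is within~$p(p+1)$ of~$k+p^{m-1}(p+1)$ if~$v=0$, and it is less than~$k+p^2+p^{m-2}(p+1)$ if~$v>0$. The gap exceeds~$\varphi$. No two indices with~$v>0$ are adjacent, so each of them is a low point, and a period contains~$2\varphi/p$ of them. At any other low point~$i$, both~$i-1$ and~$i$ have~$v=0$. A fall between them forces~$2i$ to lie within~$O(p^2)$ of~$p^{m-1}(p+1)$ modulo~$\varphi$.
\end{proof}

\section{Filtrations at the remaining indices}\label{sec:rest}

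In this section, congruences without a modulus are modulo~$p$. We put~$h_0=\lfloor k/p\rfloor$, so that~$h_0\equiv k_1$.

\begin{lemma}\label{la:types}
Let~$f\in\rmM_k$ satisfy~$\omega_p(f)=k$ and~$k_0\ge3$.
\begin{enumerate}
\item If~$k<p$, then~$f$ has type I, II or III.
\item The form~$f$ has type I if and only if~$p+1-k_0$ is active.
\item If~$f$ has type II or III, then every element of~$\cA$ is active. No~$a$ with~$k+a\equiv1$ is active, except for~$a=p+2$ and possibly some~$a\ge p^2$ in type III.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that~$\theta$ raises a filtration modulo~$p$ by~$p+1$ unless it is divisible by~$p$. Suppose that~$k<p$ and that~$f$ does not have type~I. Then~$f-\theta^{p-1}f$ is killed by~$\theta$ and has filtration less than~$p$. So it is congruent to a constant~$c$, and~$c\equiv0$ unless~$k=p-1$. Also~$\omega_p(\theta^{p-2}f)>k$, as otherwise~$\omega_p(\theta^{p-1}f)>p$. This proves~(1).

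For~$i=p-1$, the only term with~$r\le0$ and height greater than~$k$ is~$(p+1-k_0,p-1)$. So~(2) follows from Lemma~\ref{la:modp}.

In type~II, $f$ lies in the image of~$\theta$ modulo~$p$. Since~$P\equiv Dt/t$, the series~$\sum c_at^{a+k-2}$ is then a derivative modulo~$p$. Hence~$c_a\equiv0$ whenever~$k+a\equiv1$. For~$i=p-2$, a term with~$r\le0$ and height greater than~$k$ has~$a=p+1-k_0$ or~$a=p+2-k_0$. So the latter is active. In type~III we add a unit multiple of~$tW\equiv t-t^{p+2}+O(t^{p^2})$ to~$\sum c_at^a$.
\end{proof}

\subsection{Comparison of terms}\label{ssec:compare}

In this subsection~$k$ is admissible, $2\le m\le\min(v+2,4)$ and~$i\ge m$. We fix a candidate~$j$, and we assume that~$j\ne0$ if~$(p-1)\mid i$. Put~$\kappa=j+k-1$, so that~$p^{m-2}\mid j\kappa$.

Replacing~$i$ by~$j$ in~\eqref{eq:term} changes~$i$ and~$\lambda$ by multiples of~$p^{m-1}$ in~$\ZZ_p$, and so it does not change~$\min(V,m)$. From now on we compute~$\lambda\in\frac12\ZZ$ and~$V$ with~$j$, keeping the condition~$N\equiv i\pmod{p-1}$. The height of a term is~$k+2j+e(p-1)$, where~$e=N-a-2\lambda$ is its \emph{pole order}. The term is \emph{polar} if~$e\ge1$. We have
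\begin{equation}\label{eq:rel}
\begin{gathered}
 j=N+(p-1)\lambda,\qquad 2j=(p+1)N-(p-1)(a+e),\\
 \kappa=e+\lambda+\beta-1+p(\lambda+h).
\end{gathered}
\end{equation}
If~$r\ge2$, or if~$r=1$ and~$V\le m-2$, then
\begin{equation}\label{eq:V}
 \min(V,m)=\min\big(r+v_p((\lambda+1)_r(\lambda+h+1)_r),\,m\big).
\end{equation}
By~\eqref{eq:rel},
\begin{equation}\label{eq:edge}
 \lambda+\beta\equiv\kappa\ \text{ if }e=1,\qquad \lambda+\beta\equiv-j\ \text{ if }N\equiv-\beta.
\end{equation}
So if~$p\mid j\kappa$, a term with~$e=1$ or~$N\equiv-\beta$ falls under one of two cases:
\begin{itemize}
\item[(a)] $\lambda\equiv-\beta$, and either~$e=1$, $p\mid\kappa$, or~$N\equiv-\beta$, $p\mid j$;
\item[(b)] $\lambda\equiv k-1-\beta$, and either~$e=1$, $p\mid j$, or~$N\equiv-\beta$, $p\mid\kappa$.
\end{itemize}
For a given~$\beta\in\{1,2\}$ we write
\[
 Y_0(N)=(0,N),\qquad Y_\alpha(N)=(\alpha p+\beta-k_0,N)\quad\text{for }\alpha\ge1.
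\]
The term~$Y_\alpha(N)$ has~$h=h_0+\alpha$.

\begin{lemma}\label{la:negative}
If~$j\le0$ and~$p\mid j\kappa$, then some~$Y_0(N)$ or~$Y_1(N)$ is polar and has~$V\le1$.
\end{lemma}

\begin{proof}
Take~$0\le N\le p-2$. If~$N\le p-k_0$, then~$Y_0(N)$ has~$r=0$ and height at least~$k$. Otherwise~$Y_1(N)$ has~$r=0$ and height at least~$k+p+3-2k_0$. This suffices for~$j<0$, since then~$j\le1-k_0$. If~$j=0$, then~$N=(p-1)/2$, and the chosen term is polar unless~$\beta=2$ and~$k_0=(p+3)/2$. In that case~$Y_0(N)$ is polar with~$r=1$ and~$\lambda=-\frac12$. It has~$V=1$, because~$\frac12+h_0\equiv k_0+k_1-1\not\equiv0$.
\end{proof}

One polar term \emph{dominates} another if it has smaller~$V$, or the same~$V$ and larger pole order. We call the situation \emph{special} if
\[
 k=p-1,\qquad m=3,\qquad j=2+p(p-1)/2,\qquad i\equiv2\pmod{p-1}.
\]

\begin{lemma}\label{la:dom}
Let~$\beta\in\{1,2\}$ and~$\alpha\ge2$, and let~$Y=Y_\alpha(N)$ be polar with~$V<m$. Then~$Y$ is dominated by some~$Y_{\alpha'}(N')$ with~$\alpha'<\alpha$, unless the situation is special, $\beta=1$ and~$V=2$.
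\end{lemma}

\begin{proof}
Assume that no such term dominates~$Y$. Unless another term is named, the letters~$a,e,h,r,\lambda,V$ refer to~$Y$.

\emph{Step 1: $r\ge1$, $p\mid j\kappa$, $p\mid\lambda+h$, and~$V=r+v_p((\lambda+1)_r)$.}
The terms~$Y_{\alpha-1}(N)$ and~$Y_{\alpha-2}(N-p+1)$ have larger pole order than~$Y$, and their~$r$ is no larger. So~$r\ge1$, and both have larger~$V$. If~$r\ge2$, then~$m\ge3$, so~$p\mid j\kappa$. Comparing~\eqref{eq:V} for~$Y$ and~$Y_{\alpha-1}(N)$ gives~$p\mid\lambda+h$. If~$r=1$, then~$p^V$ divides both~$j\kappa-(\lambda+1)(\lambda+h)$ and~$j\kappa-(\lambda+2)(\lambda+h)$. So it divides~$\lambda+h$ and~$j\kappa$. The formula for~$V$ follows in either case.

\emph{Step 2: $Y$ falls under case (a) or (b).}
If~$e\ge2$ and~$N\not\equiv-\beta$, then~$Y_{\alpha-1}(N-p+1)$ is polar, with parameters~$e-1$, $r-1$, $\lambda+1$, $h-1$. By Step~1 its value is~$r-1+v_p((\lambda+2)_{r-1})<V$, a contradiction. (For~$r=2$ we use here that~$v_p(\lambda+2)\le V-2<v_p(j\kappa)$.)

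In case~(b), Step~1 gives~$\alpha\equiv1+\beta-k_0-k_1$. By admissibility,
\begin{equation}\label{eq:alpha}
 \text{in case (b), either $\alpha\ge4$ or $(k,\beta,\alpha)=(p-1,1,3)$.}
\end{equation}

\emph{Step 3: $\alpha\le r+2$, and~$\alpha\le r+1$ if~$k_0+r-\beta<p$.}
Let~$N'=N-(r+1)(p-1)$, so that~$N'\le r+1-\beta$. The term~$Y_1(N')$ has value~$0$, and it is polar if~$\alpha\ge r+3$. If~$k_0+r-\beta<p$, then~$Y_0(N')$ has value~$0$, and it is polar if~$\alpha\ge r+2$.

\emph{Step 4: $r\ge2$.}
Suppose that~$r=1$. Then~$\alpha=2$ by Step~3, so we are in case~(a). Step~1 shows that~$\lambda\ne-1$.

If~$e=1$ and~$p\mid\kappa$, then~\eqref{eq:rel} gives~$N=2p+1-k_0-\beta$ and~$\lambda=-\beta$. So~$\beta=2$. But then~$Y_0(N-p+1)=(0,p-k_0)$ is polar with value~$0$.

If~$N=2p-\beta$ and~$p\mid j$, then~$e\equiv k_0$ and~$2\lambda=k_0-e-2\beta$. For~$e>k_0$, the term~$Y_0(2-\beta)$ is polar with value~$0$. For~$e=k_0$ we get~$\beta=2$, $j=0$ and~$(p-1)\mid N$, which was excluded.

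\emph{Step 5: $p^2\nmid j\kappa$.}
By Lemma~\ref{la:negative} we have~$j\ge1$. Recall that~$a\ge p+2$ and~$N<(r+1)p\le4p$.

Suppose that~$p^2\mid j$. If~$r=2$, then~\eqref{eq:rel} gives~$2j=2p^2+2-(p+1)x-(p-1)y$ with integers~$x,y\ge0$, which is impossible. If~$r=3$, then~$V=3$, so~$p\nmid(\lambda+1)_3$. This excludes case~(a). It also excludes the second alternative in~\eqref{eq:alpha}, where~$\lambda\equiv-3$. Hence~$a\ge3p+2$, and~$2j\le(p+1)(p+2)<2p^2$, again impossible.

Suppose that~$p^2\mid\kappa$. By~\eqref{eq:rel} and Step~1, $p^2$ divides the integer
\[
 2(e+\lambda+\beta-1)=e+N-a+2\beta-2.
\]
Since~$j\ge1$, we have~$a+e<4p+8$. So this integer has absolute value less than~$6p+5<p^2$, and it vanishes. Thus~$\lambda$ is a negative integer. As~$(\lambda+1)_r\ne0$, we get~$\lambda\le-r-1$ and~$j=N+(p-1)\lambda\le r\le3$. Then~$k\equiv0,-1$ or~$-2\pmod{p^2}$, contrary to admissibility.

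\emph{Step 6.}
We now have~$m=3$ and~$V=r=2$, which excludes case~(a). Step~3 and~\eqref{eq:alpha} force~$k=p-1$ and~$\beta=1$. Then~$\alpha\equiv3$, so~$\alpha=3$, $a=2p+2$ and~$\lambda\equiv-3$.

If~$e=1$ and~$p\mid j$, then~$N=3p-3$, $\lambda=p/2-3$ and~$j=p(p-1)/2$. The term~$Y_1(2p-2)$ has pole order~$p$ and~$r=1$. Its value is~$2$, since
\[
 j\kappa-(\lambda+2)(\lambda+3)\equiv3p/2\pmod{p^2}.
\]
So it dominates~$Y$.

Hence~$N=3p-1$ and~$p\mid\kappa$. Then~$e=3+cp$ with~$c\ge0$, and~$j=2+(1-c)p(p-1)/2$. If~$c\ge1$, then~$Y_0(2)$ is polar with value~$1$. So~$c=0$, and the situation is special.
\end{proof}

\begin{lemma}\label{la:dom2}
Let~$a=p+1-k_0$, and let~$(a,N)$ be polar with~$r\ge0$ and~$V+1<m$. Then there is a polar term~$(0,N')$ or~$(a+1,N')$ which either has value at most~$V$, or has value~$V+1$ and larger pole order.
\end{lemma}

\begin{proof}
Here~$\beta=1$ and~$h=h_0+1$. The term~$(a+1,N)$ will do unless~$e=1$ or~$N\equiv-1$, so we assume one of these. The term~$(0,N)$ has larger pole order, and its parameter~$r$ is larger by at most one. So we may assume that its value exceeds~$V+1$.

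We claim that case~(a) holds. If~$r=0$, then~\eqref{eq:edge} gives
\[
 0\equiv j\kappa-(\lambda+1)(\lambda+1+h_0)\equiv-(\lambda+1)(k_0+k_1-1),
\]
so~$\lambda\equiv-1$, and the claim follows from~\eqref{eq:edge}. If~$r\ge1$, then~$r\le2$ and~$p\mid j\kappa$, and~\eqref{eq:V} gives
\begin{equation}\label{eq:extra}
 (\lambda+r+1)(\lambda+h_0+1)\equiv0.
\end{equation}
In case~(b) this reads~$(k+r-1)(k_0+k_1-1)\equiv0$, so that~$r=2$ and~$k=p-1$. But then~$\lambda+h+2\equiv0$ and~$V\ge3$, contrary to~$V+1<m$. This proves the claim. It follows that if~$r\ge1$, then~$V\ge r+1$, and so~$r=1$ and~$m=4$.

Suppose that~$e=1$ and~$p\mid\kappa$. Then~$N=(r+1)p-k_0$ and~$\lambda+1=rp/2$. If~$r=0$, then~$(0,N)$ has value~$0$. If~$r=1$, then~$p^2$ divides~$\kappa=p/2+p(\lambda+h_0+1)$, which contradicts~\eqref{eq:extra}.

Suppose that~$N=(r+1)p-1$ and~$p\mid j$. Write~$2(\lambda+1)=cp$. Then~$e=(r-c)p+k_0$, so~$c\le r$, and~$j=p\,(r+c(p-1)/2)$. If~$r=0$, then~$c=0$ was excluded, so~$c<0$. If~$r=1$, then~$p^2\mid j$ gives~$c\equiv2$, so again~$c<0$. In both cases~$j<0$, and~$(0,r)$ is a polar term with value~$0$.
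\end{proof}

\begin{proposition}\label{prop:criterion}
Let~$f$ have type I, II or III. Then~$\hgt_m(\theta^if)>k+2j$ if and only if there is a polar term with~$a\in\cA$ and~$V<m$.
\end{proposition}

\begin{proof}
First let~$f$ have type~I in the special situation. The terms of pole order~$1$ are~$(2+u(p+1),\,p+1+u(p-1))$ for~$u\ge0$, with~$\lambda=p/2-1-u$. For~$u=0$ we have~$r=1$, and~$V=2$ because~$j\kappa-\frac p2(\frac p2+1)\equiv\frac p2\pmod{p^2}$. For~$u=1$ we have~$r=2$ and~$p\mid\lambda+2$, so~$V\ge3$. For~$u\ge2$ we have~$r\ge3$. Since~$2\in\cA$ is active, both conditions hold by Proposition~\ref{prop:small}.

In all other cases we modify~$V$ as follows. If~$f$ has type~II or~III and~$k+a\equiv1$, put~$V^*=V+1$, except for~$a=p+2$ and~$a\ge p^2$ in type~III. For all remaining terms put~$V^*=V$. By Lemma~\ref{la:types} and Proposition~\ref{prop:small}, each term contributes a multiple of~$p^{\min(V^*,m)}$ to~$\theta^if$. If no polar term has~$V^*<m$, both conditions therefore fail.

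Otherwise, call a polar term \emph{extremal} if~$V^*$ is least and, subject to this, the pole order is greatest. An extremal term~$(a,N)$ has~$r\ge0$, as we could otherwise replace~$N$ by~$N+p-1$. We claim that~$a\in\cA$.

Let~$a>0$. Comparison with~$(a-1,N)$ shows that~$\beta=1$ in type~I and~$\beta\le2$ in the other types. So the term is~$Y_\alpha(N)$ with~$\alpha\ge1$. We have~$a<p^2$: otherwise, since~$N<4p$, its height is below~$k-p(p+1)$, and hence below that of a term~$(0,N')$ with value~$0$. Now Lemma~\ref{la:dom} excludes~$\alpha\ge2$, apart from~$a=p+2$ in type~III. (The exception in that lemma has~$V^*=3=m$ in types~II and~III.) Lemma~\ref{la:dom2} excludes~$\alpha=\beta=1$ in types~II and~III. This proves the claim.

The elements of~$\cA$ are distinct modulo~$p+1$, so the extremal term is unique. At a point where~$c_a$ is a unit, the coefficient of~$\theta^if$ in its height has valuation exactly~$V<m$. So both conditions hold.
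\end{proof}

\subsection{Proofs of Theorems~\ref{thm:C} and~\ref{thm:D}}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We show that
\begin{equation}\label{eq:goal}
 \hgt_m(\theta^if)>k+2j\iff H>k+2j
\end{equation}
for every candidate~$j$, except for~$j=0$ when~$\varphi\mid i$. Let~$n$ be as in Theorem~\ref{thm:A}. If~$p^{n-1}>m$, we have already seen that~$\hgt_m(\theta^if)=H$. So assume that~$p^{n-1}\le m$.

Let~$m\le4$, so that~$m\le v+2$. For~$i\ge m$, \eqref{eq:goal} is Proposition~\ref{prop:criterion}. For~$2\le i<m$, admissibility forces~$(i,m,k)=(2,3,p-1)$. Here~$V(0,2)=1$, so~$H$ and~$\hgt_3(\theta^2f)$ exceed~$k+4$, the latter by the case~$m=2$. Both are less than~$k+3p(p+1)<k+\varphi$, which gives~\eqref{eq:goal}.

Let~$m\ge5$. By~\eqref{eq:u}, $p^u$ divides~$j$ or~$j+k-1$, where~$u\ge\max(3,4m/7)$. If~$j\le0$, both sides of~\eqref{eq:goal} hold, by Lemma~\ref{la:negative} and Proposition~\ref{prop:criterion} applied modulo~$p^2$. (If~$m\ge v+3$, note that~$H>k$.) If~$j\ge1$, then~\eqref{eq:far} gives~$j>up^2$, and so~$2j>mp(p+1)$. Now Proposition~\ref{prop:large} proves~\eqref{eq:goal} for~$m\ge v+3$. For~$m\le v+2$ it shows that the left side fails. The right side also fails, because~$V(a,N)<m$ implies~$N<mp$.

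By Lemma~\ref{la:height}, this proves the theorem for~$\varphi\nmid i$. If~$\varphi\mid i$, then both sides of~\eqref{eq:goal} hold for all negative candidates, by Lemma~\ref{la:negative}. The candidate~$j=0$ is decided by the congruence~$\theta^if\equiv f-\sum a_f(pn)q^{pn}\pmod{p^m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Take~$m=2$ and the candidate~$j=i-p(p-1)/2$, which is divisible by~$p$. We define pole orders as in Section~\ref{ssec:compare}. Put~$N_0=p+k_0-2$ and~$a_0=2p+1-k_0$. A term with~$N=N_0+u(p-1)$ has
\[
 a+e=a_0+1+u(p+1),\qquad\lambda\equiv k_0-2-u.
\]
We list the polar terms; they have~$u\ge-1$. If~$u\ge1$, then~$r\ge2$. If~$u=-1$, then~$h=h_0$, $r\ge1$ and~$\lambda+1+h\equiv0$, so~$V\ge2$. If~$u=0$ and~$h=h_0$, then~$r=2$. If~$u=0$ and~$h=h_0+1$, then~$r\ge1$ and~$\lambda+1+h\equiv0$, so~$V\ge2$. There remains only~$(a_0,N_0)$, which has~$e=1$ and~$V=1$.

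By Proposition~\ref{prop:small}, for any~$f\in\rmM_k$ the polar part of~$E_{p-1}^{-p}\theta^if$ modulo~$p^2$ is therefore a unit times~$p\,c_{a_0}/t$. Let~$\Sigma$ be the supersingular locus over~$\mathbb F_p$, and put~$\Sigma_w=H^0(\Sigma,\underline\omega^w)$. Multiplying the polar part by~$E_{p-1}/p$ gives a linear map~$\rho\colon\rmM_k\to\Sigma_{k+2j+p-1}$. By Lemma~\ref{la:height}, $\rho(f)=0$ if and only if~$\omega_{p^2}(\theta^if)\le k+2j$.

The restriction~$\rmM_w\to\Sigma_w$ is onto for~$w>p+1$, since~$H^1(\underline\omega^{w-p+1})=0$. For even~$w$ the target is nonzero, because for~$p\ge13$ some supersingular curve has automorphism group~$\{\pm1\}$. Choose~$f\in\rmM_k$ with~$0$ active. After adding a multiple of~$E_{p-1}^{p+1-k_0}$ if necessary, $f$ has type~I by Lemma~\ref{la:types}.

Let~$w=k-a_0(p-1)>p+1$. The map~$F\mapsto\rho(E_{p-1}^{a_0}F)$ on~$\rmM_w$ induces an injection~$\Sigma_w\to\Sigma_{k+2j+p-1}$. These weights differ by~$N_0(p+1)$, and~$E_{p+1}$ has no zero on~$\Sigma$ by~\cite{Ka3}. So the two spaces have equal dimension, and the injection is bijective. Hence~$f+E_{p-1}^{a_0}\rmM_w$ contains forms~$f_1$ and~$f_2$ with~$\rho(f_1)=0$ and~$\rho(f_2)\ne0$. Both have type~I, and by Lemma~\ref{la:modp} they have the same theta cycle modulo~$p$.
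\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AHRR} S.~Ahlgren, M.~Hanson, M.~Raum, and O.~K.~Richter, Eisenstein series modulo~$p^2$, arXiv:2502.16917.
\bibitem{ARR} S.~Ahlgren, M.~Raum, and O.~K.~Richter, Theta cycles of modular forms modulo~$p^2$, arXiv:2604.06049.
\bibitem{CK} I.~Chen and I.~Kiming, On the theta operator for modular forms modulo prime powers, \emph{Mathematika} 62 (2016).
\bibitem{Ed} B.~Edixhoven, The weight in Serre's conjectures on modular forms, \emph{Invent. Math.} 109 (1992).
\bibitem{GH} B.~H.~Gross and M.~J.~Hopkins, Equivariant vector bundles on the Lubin--Tate moduli space, \emph{Contemp. Math.} 158 (1994).
\bibitem{Jo} N.~Jochnowitz, A study of the local components of the Hecke algebra mod~$l$, \emph{Trans. Amer. Math. Soc.} 270 (1982).
\bibitem{Ka1} N.~M.~Katz, $p$-adic properties of modular schemes and modular forms, \emph{Lecture Notes in Math.} 350 (1973).
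\bibitem{Ka2} N.~M.~Katz, $p$-adic interpolation of real analytic Eisenstein series, \emph{Ann. of Math.} 104 (1976).
\bibitem{Ka3} N.~M.~Katz, A result on modular forms in characteristic~$p$, \emph{Lecture Notes in Math.} 601 (1977).
\bibitem{Ka4} N.~M.~Katz, Expansion-coefficients as approximate solution of differential equations, \emph{Ast\'erisque} 119--120 (1984).
\bibitem{KL} J.~Kim and Y.~Lee, The theta cycles for modular forms modulo prime powers, \emph{Forum Math.} 35 (2023).
\bibitem{Za} D.~Zagier, Elliptic modular forms and their applications, in \emph{The 1-2-3 of Modular Forms}, Springer (2008).
\end{thebibliography}

\end{document}
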